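\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mle}{\hat\theta_{\rm MLE}}
\DeclareMathOperator{\sech}{sech}

\title{A short proof that randomly initialized EM learns a symmetric\\ two-component Gaussian mixture in $O(\sqrt n)$ iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Zhou proved that the EM algorithm, started from one small random vector, estimates the center of a symmetric two-component Gaussian mixture in $d$ dimensions at a nearly minimax rate in $O(\sqrt n)$ iterations, with no separation between the components. Their proof decouples the iterates from the data by a leave-one-coordinate-out construction. We give a short proof that needs no decoupling. The data enter through one uniform bound on the Jacobian of the EM map. Given this bound, a comparison of two trajectories on the same sample shows that few initial points linger near the saddle at the origin.

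The argument also yields the pointwise rate and the convergence to the MLE. It lowers the error bound from $(\frac{d\log^3 n}{n})^{1/4}$ to $(\frac{d\log n}{n})^{1/4}$, and a sharper form of the Jacobian bound removes the last logarithm.
\end{abstract}

\tableofcontents

\section{Introduction}

The Expectation-Maximization (EM) algorithm \cite{DLR77} fits a latent variable model by alternating two steps. It computes the posterior law of the latent variables under the current parameter, and then maximizes the complete-data log likelihood averaged over that law. The likelihood never decreases along the way, but this says little about where the iterates go or how fast. A random start is especially hard to analyze in high dimensions: it is nearly orthogonal to the truth, and every iteration reuses the same data. Wu and Zhou \cite{WZ19} overcame this difficulty for the model below. This paper gives a simpler proof of their result.

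\subsection{Gaussian mixture model}

Let $Y_1,\dots,Y_n$ be iid copies of
\[
Y=X\theta_*+Z,
\]
where $X$ is uniform on $\{\pm1\}$ and independent of $Z\sim N(0,I_d)$. The center $\theta_*$ is identifiable only up to sign, so the loss is $\ell(\theta,\theta')=\min\{\|\theta-\theta'\|,\|\theta+\theta'\|\}$. Write $\E_n$ for the average over the sample. The EM iteration is
\begin{equation}\label{eq:EM}
\theta_{t+1}=f_n(\theta_t),\qquad f_n(\theta)=\E_n[Y\tanh\ip{\theta}{Y}].
\end{equation}
The map $f_n$ is odd, and its Jacobian is
\[
J_n(\theta)=\E_n[YY^\top\sech^2\ip{\theta}{Y}].
\]
Replacing $\E_n$ by $\E$ defines the population map $f$ and its Jacobian $J$. Up to an additive constant, the average log likelihood is $L_n(\theta)=\E_n[\log\cosh\ip{\theta}{Y}]-\frac12\|\theta\|^2$. Hence
\begin{equation}\label{eq:grad}
\nabla L_n(\theta)=f_n(\theta)-\theta,\qquad \nabla^2L_n(\theta)=J_n(\theta)-I.
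\end{equation}

\subsection{Main results}

As in \cite{WZ19}, the center is bounded, $\|\theta_*\|\le r$, and may be arbitrarily close to zero.

\begin{theorem}\label{thm:main}
For all $r,C_0>0$ there is a constant $C=C(r,C_0)$ with the following property. Let $n\ge3$ and $n\ge Cd\log n$. Start \eqref{eq:EM} at
\[
\theta_0=C_0\Big(\frac{d\log n}{n}\Big)^{1/4}\eta_0,
\]
where $\eta_0$ is uniform on the unit sphere $S^{d-1}$ and independent of the sample. If $\|\theta_*\|\le r$, then with probability at least $1-2/n-e^{-\sqrt{d\log n}}$,
\[
\ell(\theta_t,\theta_*)\le C\Big(\frac{d\log n}{n}\Big)^{1/4}\qquad\text{for all }t\ge C\sqrt n.
\]
\end{theorem}

Above this noise level the error is smaller, and the iterates converge to the maximum likelihood estimator (MLE).

\begin{theorem}\label{thm:pointwise}
Under the assumptions of Theorem~\ref{thm:main}, suppose also that $\|\theta_*\|\ge(C\frac{d\log n}{n})^{1/4}$. Then the following holds with probability at least $1-3/n$. The likelihood has exactly two global maximizers $\pm\mle$, the sequence $\theta_t$ converges to one of them, and
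\[
\ell(\theta_t,\theta_*)\le\frac{C}{\|\theta_*\|}\sqrt{\frac{d\log n}{n}},\qquad
\ell(\theta_t,\mle)\le\frac1{n^2}\qquad\text{for all }t\ge\frac{C\log n}{\|\theta_*\|^2}.
\]
\end{theorem}

These statements contain Theorems 1 and 2 of \cite{WZ19}. Those use the same initialization and iteration counts, hold with probability $1-o_n(1)$, and have $\log^3n$ in place of $\log n$ in the worst-case error and in the lower bound on $\|\theta_*\|$. Their sample size condition is $n\ge Cd\log^3d$, which implies ours once $n$ exceeds a constant. Indeed, if $n\ge d\log^3 d$, then $\frac{d\log n}{n}$ is at most $\frac{\log n}{\sqrt n}$ when $d\le\sqrt n$, and at most $\frac{8}{\log^2n}$ otherwise. The journal version \cite{WZ21} assumes $n\gtrsim d\log^4d$ and obtains the error $(d/n)^{1/4}\log n$, so it is covered too.

The minimax rate is $(d/n)^{1/4}$ \cite[Appendix B]{WZ19}. Appendix~\ref{app:log}, which is not needed for the two theorems, shows that EM attains this rate at any fixed confidence level as soon as $n\gtrsim d$.

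\begin{remark}[Why no decoupling is needed]
Put $s=\|\theta_*\|$. Near the origin, $f_n$ is the linear map $I+\theta_*\theta_*^\top$ plus an error, whose sampling part has relative size $\omega\approx\sqrt{d/n}$. A random start $\theta_0$ has a component of order $\|\theta_0\|/\sqrt d$ along $\theta_*$. In one step this component gains about $s^2\|\theta_0\|/\sqrt d$, which can be far less than $\omega\|\theta_0\|$. So a bound on the size of the error cannot show that a given trajectory leaves the origin.

However, the error also has a small \emph{Lipschitz constant}. If two initial points differ mainly along $\theta_*$, their difference is amplified as soon as $s^2\gg\omega$, and their trajectories cannot both stay near the origin. The initial points that do stay therefore form a thin set. This set depends on the data, but we never need to locate it, because $\eta_0$ is independent of the data.
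\end{remark}

\subsection{Related work}

Balakrishnan, Wainwright and Yu \cite{BWY17} analyzed EM for well-separated components and a start near the truth. Global convergence of the population iteration was proved in \cite{XHM16,DTZ17}, and the slow rate at $\theta_*=0$ in \cite{DHK20}. The results of \cite{WZ19} cover all bounded $\theta_*$, with no sample splitting. Weinberger and Bresler \cite{WB22} treat unequal weights, where no random start is needed, and quote \cite{WZ19} for equal weights. We know of no other proof of the theorems of \cite{WZ19}.

The hardest part of \cite{WZ19} is the initial phase. Following the work of Chen, Chi, Fan and Ma on phase retrieval \cite{CCFM19}, Wu and Zhou run a second EM sequence on a sample in which the signs of one coordinate have been redrawn. They control the two sequences by a joint induction, supported by several concentration lemmas. Here all of this is replaced by Lemma~\ref{lem:thin}, an elementary statement about a fixed map. We also do without their one-dimensional sandwich analysis and without any outside result on the consistency of the MLE.

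Our ingredients have the following sources. The idea of comparing two trajectories, to show that the points stuck near a saddle form a thin set, is due to Jin, Ge, Netrapalli, Kakade and Jordan \cite{JGNKJ17}, who used it for perturbed gradient descent. We combine it with an invariant cone, the classical device behind the stable manifold theorem. The cone lets us handle a start on a sphere and a Jacobian that is known only up to sampling error. The stable manifold theorem itself has been applied to EM \cite{JZBWJ16,NP20} and, together with uniform spectral bounds, to single-index models \cite{KJWSM26}, but it gives no bound on the escape time.

The population contraction in Lemma~\ref{lem:pop} is a variant of a theorem of Daskalakis, Tzamos and Zampetakis \cite{DTZ17}, and we reprove it by their method. Stein's identity was applied to the EM map in \cite{KB16,WZ19}. Uniform concentration of the Hessian is a standard tool \cite{MBM18}, which \cite{WZ19} uses near $\theta_*$ to study the MLE. The relative error bound \eqref{eq:rel} and the control of the component orthogonal to $\theta_*$ also follow ideas in \cite{WZ19}; see \cite{DHK20} as well. Our contribution is the observation that Hessian concentration already settles the initial phase, and the short route to the full theorems that results.

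\subsection{Notations}

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $B(x,\varrho)$ for the closed ball, and $B(\varrho)=B(0,\varrho)$. Throughout,
\[
s=\|\theta_*\|,\qquad R=2r+2.
\]
By rotational invariance we take $\theta_*=se_1$, and we split a vector as $x=(x_1,x_\perp)$ with $x_1\in\reals$. Constants, including those hidden in $\lesssim$, depend only on $r$. In the final deductions of the main theorems they may also depend on $C_0$.

\subsection{Organization}

Section~\ref{sec:conc} states the one fact that we need about the sample. Section~\ref{sec:ddim} shows that EM reaches the desired accuracy once it leaves a small ball around the origin. Section~\ref{sec:init} bounds the time this takes and proves Theorem~\ref{thm:main}. Section~\ref{sec:mle} treats the MLE and proves Theorem~\ref{thm:pointwise}. After a discussion in Section~\ref{sec:disc}, Sections~\ref{sec:pf-conc} and~\ref{sec:pf-ddim} prove the two deferred lemmas. Appendix~\ref{app:aux} lists the textbook facts that we use, and Appendix~\ref{app:log} removes the logarithm.

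\section{Concentration of the EM Jacobian}\label{sec:conc}

For $0<\omega\le1$, define the event
\[
E_\omega=\Big\{\sup_{\theta\in B(R)}\|J_n(\theta)-J(\theta)\|\le\omega\Big\}.
\]

\begin{lemma}\label{lem:conc}
There is a constant $C_*$ such that, if $n\ge3$ and $n\ge d\log n$, then with probability at least $1-2/n$,
\[
\sup_{\theta\in B(R)}\|J_n(\theta)-J(\theta)\|\le C_*\sqrt{\frac{d\log n}{n}}.
\]
\end{lemma}

The proof is a covering argument, given in Section~\ref{sec:pf-conc}. We record two consequences of $E_\omega$. First, since $f_n(0)=f(0)=0$, integration along a segment gives
\begin{equation}\label{eq:rel}
\|f_n(\theta)-f(\theta)\|\le\omega\|\theta\|,\qquad\theta\in B(R).
\end{equation}
Second, $J(0)=I+\theta_*\theta_*^\top$, so $0\preceq J_n(\theta)\preceq J_n(0)\preceq R^2I$ for every $\theta\in\reals^d$. Also, $\ip{u}{f_n(\theta)}^2\le\E_n[\ip uY^2]=u^\top J_n(0)u$ for every vector $u$. Therefore
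\begin{equation}\label{eq:bdd}
\|f_n(\theta)\|\le\min\{R,\,R^2\|\theta\|\},\qquad\theta\in\reals^d.
\end{equation}
In particular, every iterate after the first step, and every fixed point of $f_n$, lies in $B(R)$.

\section{Analysis in $d$ dimensions}\label{sec:ddim}

\subsection{The population EM map}

The following lemma is proved in Section~\ref{sec:pf-ddim}.

\begin{lemma}\label{lem:pop}
There is a constant $c_0\in(0,1]$ such that the following holds for all $\theta,\theta'\in B(R)$.
\begin{enumerate}
\item[(a)] $f(\theta)=a\theta+b\theta_*$ for some scalars with $0\le a\le1-c_0\|\theta\|^2$ and $|b|\le s\|\theta\|$.
\item[(b)] If $\ip{\theta}{\theta_*}\ge0$, then $\|f(\theta)-\theta_*\|\le(1-c_0\ip{\theta}{\theta_*})\|\theta-\theta_*\|$.
\item[(c)] $\|J(\theta)-J(\theta')\|\le3R^4(\|\theta\|+\|\theta'\|)\|\theta-\theta'\|$.
\end{enumerate}
\end{lemma}

We fix the constants
\[
C_1=c_0^{-1/2}+R^2,\qquad\epsilon=\frac1{9R^2},\qquad\epsilon'=\frac{c_0}{36R^4},\qquad\kappa=\frac{c_0\epsilon}4,\qquad K=\frac{4C_1^2}{\epsilon^2}+\frac4{\kappa\epsilon'}.
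\]
The choice of $K$ ensures that
\begin{equation}\label{eq:K}
s^2\ge K\omega\quad\Longrightarrow\quad
C_1\sqrt\omega\le\frac{\epsilon s}2,\qquad\frac{2\omega}{\kappa s}\le\frac{\epsilon's}2,\qquad\omega\le\frac{c_0s^2}{24}.
\end{equation}

\subsection{Finite-sample analysis}

Everything in this subsection is deterministic. We first show that a small start keeps the iterates near the line through $\theta_*$.

\begin{lemma}\label{lem:confine}
On $E_\omega$, if $\|\theta_0\|\le\sqrt\omega$, then for all $t\ge0$,
\[
\|\theta_t\|\le C_1\sqrt{s^2+\omega},\qquad\|\theta_{t,\perp}\|\le C_1\sqrt\omega.
\]
\end{lemma}

\begin{proof}
Let $(x_t,w)$ be either $(\|\theta_t\|,s^2+\omega)$ or $(\|\theta_{t,\perp}\|,\omega)$. In both cases $x_t\le\|\theta_t\|\le R$ and $w\le R^2$. Lemma~\ref{lem:pop}(a) and \eqref{eq:rel} give
\begin{equation}\label{eq:step}
x_{t+1}\le(1-c_0\|\theta_t\|^2)x_t+w\|\theta_t\|\le x_t+\|\theta_t\|(w-c_0x_t^2).
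\end{equation}
If $x_t^2\ge w/c_0$, then $x_{t+1}\le x_t$. Otherwise $x_{t+1}\le\sqrt{w/c_0}+Rw\le C_1\sqrt w$. Since $x_0\le\sqrt w$, the claim follows by induction.
\end{proof}

When $s^2\lesssim\omega$, this already gives an error of order $\sqrt\omega$ at all times. For larger $s$, define the exit time
\[
\tau=\inf\{t\ge0:\|\theta_t\|>\epsilon s\}.
\]

\begin{theorem}[Convergence after the exit time]\label{thm:after}
On $E_\omega$, suppose that $s^2\ge K\omega$, $\|\theta_0\|\le\sqrt\omega$ and $\tau<\infty$. After replacing the whole sequence $\{\theta_t\}$ by $\{-\theta_t\}$ if necessary,
\[
\|\theta_{\tau+k}-\theta_*\|\le se^{-\kappa s^2k}+\frac{2\omega}{\kappa s}\qquad\text{for all }k\ge0.
\]
\end{theorem}

\begin{proof}
Since $f_n$ is odd, we may assume that $\theta_{\tau,1}\ge0$. Let $\rho=\|\theta_\tau\|$. We have $\tau\ge1$ by \eqref{eq:K}, so \eqref{eq:bdd} gives $\epsilon s<\rho\le R^2\epsilon s\le s$. By Lemma~\ref{lem:confine} and \eqref{eq:K}, $\|\theta_{\tau,\perp}\|\le\rho/2$, and so $\theta_{\tau,1}\ge3\rho/4$. Thus
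\[
\|\theta_\tau-\theta_*\|^2\le s^2-\tfrac32\rho s+\rho^2\le s^2-\tfrac12\rho s\le(1-\epsilon/4)^2s^2,
\]
that is, $\theta_\tau$ lies in the ball $\mathcal B=B(\theta_*,(1-\epsilon/4)s)$.

Every $\theta\in\mathcal B$ satisfies $\ip{\theta}{\theta_*}\ge\epsilon s^2/4$ and $\|\theta\|\le2s\le R$. By Lemma~\ref{lem:pop}(b) and \eqref{eq:rel},
\[
\|f_n(\theta)-\theta_*\|\le(1-\kappa s^2)\|\theta-\theta_*\|+2\omega s,\qquad\theta\in\mathcal B.
\]
By \eqref{eq:K}, $\frac{2\omega}{\kappa s}$ is less than the radius of $\mathcal B$, so $f_n$ maps $\mathcal B$ into itself. Iterating the last display proves the theorem.
\end{proof}

\section{Random initialization: the initial phase}\label{sec:init}

It remains to bound $\tau$. In the next theorem the sample is fixed, and the probability is over $\eta_0$ alone.

\begin{theorem}[Exit time]\label{thm:exit}
Fix a sample in $E_\omega$ and suppose that $s^2\ge K\omega$. Let $\theta_0=\sigma\eta_0$, where $\sigma>0$ and $\eta_0$ is uniform on $S^{d-1}$. For every integer $T\ge0$,
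\[
\P[\tau>T]\le\frac{\sqrt d}{\sigma}\,se^{-\kappa s^2T}.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:exit}}

The key lemma concerns any map that is close to a linear expansion in one direction.

\begin{lemma}[The stuck set is thin]\label{lem:thin}
Let $\gamma,\varrho,\sigma>0$. Let $F:\reals^d\to\reals^d$ be continuous with $F(0)=0$, and suppose that $x\mapsto F(x)-x-\gamma x_1e_1$ is $\frac\gamma{12}$-Lipschitz on $B(\varrho)$. Let $S$ be the set of $x$ whose iterates $x,F(x),\dots,F^T(x)$ all lie in $B(\varrho)$. If $\eta$ is uniform on $S^{d-1}$, then
\[
\P[\sigma\eta\in S]\le3\sqrt d\,\zeta,\qquad\text{where }\zeta=\frac{2\varrho}\sigma\Big(1+\frac\gamma2\Big)^{-T}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Differences in a cone expand.} Define $\Phi(h)=2|h_1|-\|h\|$, and note that $\Phi(h)\le|h_1|$. Let $x,y\in B(\varrho)$, and suppose that $h=x-y$ satisfies $\Phi(h)\ge0$. Then
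\[
F(x)-F(y)=h+\gamma h_1e_1+w,\qquad\|w\|\le\frac\gamma{12}\|h\|\le\frac\gamma6|h_1|.
\]
By the triangle inequality,
\[
\Phi(F(x)-F(y))\ge\Phi(h)+\gamma|h_1|-3\|w\|\ge\Phi(h)+\frac\gamma2|h_1|\ge\Big(1+\frac\gamma2\Big)\Phi(h).
\]
If $x,y\in S$, we can repeat this $T$ times, and the final value of $\Phi$ is at most $2\varrho$. Hence
\begin{equation}\label{eq:thin}
2|x_1-y_1|-\|x-y\|\le\sigma\zeta\qquad\text{for all }x,y\in S,
\end{equation}
the case $\Phi(x-y)<0$ being trivial.

\medskip
\emph{Step 2: Each meridian meets $S$ within a short arc.} We may assume that $\zeta\le1/3$. Since $0\in S$, \eqref{eq:thin} shows that $\sigma\eta\in S$ forces $|\eta_1|\le2/3$. This settles $d=1$. For $d\ge2$, write $\eta=(z,\sqrt{1-z^2}\,v)$, where $v$ is uniform on $S^{d-2}$ and independent of $z$. On $I=[-2/3,2/3]$, the density of $z$ is
\[
\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d-1)/2)}(1-z^2)^{(d-3)/2}\le\sqrt{\frac d{2\pi}}\cdot\frac3{\sqrt5}\le\sqrt d.
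\]
The function $\sqrt{1-z^2}$ is $1$-Lipschitz on $I$. So two points $\eta,\eta'$ with the same $v$ and with $z,z'\in I$ satisfy $\|\eta-\eta'\|\le\frac32|z-z'|$. If $\sigma\eta$ and $\sigma\eta'$ are both in $S$, then \eqref{eq:thin} gives $|z-z'|\le2\zeta$. Conditionally on $v$, the event $\sigma\eta\in S$ therefore confines $z$ to a subinterval of $I$ of length at most $2\zeta$, and has probability at most $2\sqrt d\,\zeta$.
\end{proof}

To prove Theorem~\ref{thm:exit}, apply Lemma~\ref{lem:pop}(c) with $\theta'=0$. Together with $E_\omega$ and \eqref{eq:K}, it gives
\begin{equation}\label{eq:saddle}
\|J_n(\theta)-I-s^2e_1e_1^\top\|\le3R^4\epsilon^2s^2+\omega\le\frac{s^2}{27}+\frac{s^2}{24}\le\frac{s^2}{12},\qquad\theta\in B(\epsilon s).
\end{equation}
So Lemma~\ref{lem:thin} applies with $F=f_n$, $\gamma=s^2$ and $\varrho=\epsilon s$, and $\{\tau>T\}=\{\theta_0\in S\}$. The theorem follows because $6\epsilon\le1$ and $\log(1+\frac{s^2}2)\ge\frac{s^2}{2+s^2}\ge\frac{s^2}{R^2}\ge\kappa s^2$. \qed

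\subsection{Proof of Theorem~\ref{thm:main}}

Put $D=d\log n$, so that $D\ge d$, and set
\begin{equation}\label{eq:choice}
\omega=\max\{1,C_*,C_0^2\}\sqrt{D/n},\qquad\sigma=\|\theta_0\|=C_0(D/n)^{1/4}.
\end{equation}
Then $C_0n^{-1/4}\le\sigma\le\sqrt\omega$, and $\omega\le1$ if $C$ is large. By Lemma~\ref{lem:conc}, $\P[E_\omega]\ge1-2/n$. Fix a sample in $E_\omega$.

If $s^2<K\omega$, Lemma~\ref{lem:confine} gives $\ell(\theta_t,\theta_*)\le\|\theta_t\|+s\lesssim\sqrt\omega$ for every $t$.

If $s^2\ge K\omega$, let $T=\lceil(4+C_0^{-2})\sqrt n/\kappa\rceil$ and $x=\kappa s^2T$. Then $x\ge\kappa\omega T\ge4\sqrt D$ and $(\kappa T)^{-1/2}\le\sigma$. Since $e^{-x}\le x^{-1/2}e^{-x/2}$,
\[
se^{-\kappa s^2T}\le(\kappa T)^{-1/2}e^{-2\sqrt D}\le\sigma e^{-2\sqrt D}.
\]
Theorem~\ref{thm:exit} now gives $\P[\tau>T]\le\sqrt d\,e^{-2\sqrt D}\le e^{-\sqrt D}$. When $\tau\le T$, Theorem~\ref{thm:after} gives
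\[
\ell(\theta_t,\theta_*)\le\sigma+\frac{2\omega}{\kappa s}\lesssim\sqrt\omega\qquad\text{for all }t\ge2T.
\]
As $T\lesssim\sqrt n$, the proof is complete. \qed

\section{Convergence to the MLE}\label{sec:mle}

The same estimates locate the maximizers of the likelihood.

\begin{theorem}\label{thm:mle}
On $E_\omega$, if $s^2\ge K\omega$, then $L_n$ has exactly two global maximizers $\pm\mle$. Under the assumptions of Theorem~\ref{thm:after}, and for a suitable choice of the sign of $\mle$,
\[
\|\theta_{\tau+k}-\mle\|\lesssim se^{-\kappa s^2k}\qquad\text{for all }k\ge0.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: Contraction near $\theta_*$.} Lemma~\ref{lem:pop}(b) gives $f(\theta_*)=\theta_*$ and, on letting $\theta\to\theta_*$, also $\|J(\theta_*)\|\le1-c_0s^2$. On the ball $\mathcal B'=B(\theta_*,\epsilon's)$, Lemma~\ref{lem:pop}(c) and \eqref{eq:K} yield
\[
\|J_n(\theta)\|\le1-c_0s^2+9R^4\epsilon's^2+\omega\le1-\frac{c_0s^2}2\le e^{-\kappa s^2}.
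\]
So $f_n$ is $e^{-\kappa s^2}$-Lipschitz on $\mathcal B'$ and has at most one fixed point there.

\medskip
\emph{Step 2: Locating the maximizers.} A global maximizer $\hat\theta$ exists, since $L_n(\theta)\to-\infty$ as $\|\theta\|\to\infty$. As $L_n$ is even, we may take $\hat\theta_1\ge0$. By \eqref{eq:grad}, $f_n(\hat\theta)=\hat\theta$ and $J_n(\hat\theta)\preceq I$. Put $\rho=\|\hat\theta\|$. Then $\rho\le R$ by \eqref{eq:bdd}. Also $\rho>\epsilon s$, because \eqref{eq:saddle} shows that $e_1^\top J_n(\theta)e_1>1$ on $B(\epsilon s)$.

Applying \eqref{eq:step} to the constant sequence $\hat\theta$ gives $\|\hat\theta_\perp\|\le\sqrt{\omega/c_0}$, which is at most $\rho/2$ by \eqref{eq:K}. Hence $\ip{\hat\theta}{\theta_*}\ge\rho s/2$. By Lemma~\ref{lem:pop}(b) and \eqref{eq:rel},
\[
\|\hat\theta-\theta_*\|\le\Big(1-\frac{c_0\rho s}2\Big)\|\hat\theta-\theta_*\|+\omega\rho,
\qquad\text{so}\qquad\|\hat\theta-\theta_*\|\le\frac{2\omega}{c_0s}\le\frac{\epsilon's}2.
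\]
Thus $\hat\theta$ is the unique fixed point in $\mathcal B'$, and $\pm\hat\theta$ are the only global maximizers.

\medskip
\emph{Step 3: Convergence.} Choose the sign of the sequence as in Theorem~\ref{thm:after}, and let $k_0=\lceil\log(2/\epsilon')/(\kappa s^2)\rceil$. By that theorem and \eqref{eq:K}, $\|\theta_{\tau+k}-\hat\theta\|\le2s$ for all $k\ge0$, and $\theta_{\tau+k}\in\mathcal B'$ for all $k\ge k_0$. Step 1 then gives $\|\theta_{\tau+k}-\hat\theta\|\le2se^{-\kappa s^2(k-k_0)}$ for all $k\ge0$. Finally, $e^{\kappa s^2k_0}\le2e/\epsilon'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Take $\omega$ and $\sigma$ as in \eqref{eq:choice}, and fix a sample in $E_\omega$. If $C$ is large, then $s^2\ge K\omega$. Let $T=\lceil A\log n/(\kappa s^2)\rceil$ for a large constant $A$, so that $e^{-\kappa s^2T}\le n^{-A}$ and $T\lesssim\log n/s^2$. Since $\sqrt d\,s/\sigma\lesssim n^{3/4}$, Theorem~\ref{thm:exit} gives $\P[\tau>T]\le1/n$. When $\tau\le T$, Theorem~\ref{thm:mle} shows that $\theta_t$ converges to a global maximizer. For all $t\ge2T$, Theorems~\ref{thm:after} and~\ref{thm:mle} give
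\[
\ell(\theta_t,\theta_*)\le rn^{-A}+\frac{2\omega}{\kappa s}\lesssim\frac\omega s,\qquad\ell(\theta_t,\mle)\lesssim n^{-A}.
\]
For $A$ large, the second bound is at most $n^{-2}$.
\end{proof}

\section{Discussions and open problems}\label{sec:disc}

\paragraph{Size of the initialization.}
Theorem~\ref{thm:exit} depends on $\|\theta_0\|$ only through the factor $1/\sigma$, so a smaller start costs only $O(s^{-2}\log\frac1\sigma)$ further iterations. Wu and Zhou conjectured that a start of constant norm also works. Our proof does not settle this, since both Lemma~\ref{lem:confine} and \eqref{eq:saddle} use a small start.

\paragraph{Other models.}
Lemma~\ref{lem:thin} uses neither Gaussianity nor any symmetry of the data. It applies whenever the sample Jacobian near the origin is uniformly close to $I+\gamma e_1e_1^\top$. For phase retrieval with a quadratic loss, the fourth powers of the measurements prevent such uniform concentration at nearly linear sample sizes. Our argument therefore does not replace that of \cite{CCFM19}.

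\section{Proofs in Section~\ref{sec:conc}}\label{sec:pf-conc}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Let $\mathcal U$ be a $\frac14$-net of $S^{d-1}$ and $\Theta$ an $n^{-3}$-net of $B(R)$, with $|\mathcal U|\le9^d$ and $|\Theta|\le(1+2Rn^3)^d$. For fixed $u\in\mathcal U$ and $\theta\in\Theta$,
\[
0\le\ip uY^2\sech^2\ip\theta Y\le2r^2+2\ip uZ^2.
\]
Since $d\log n\le n$, Bernstein's inequality gives, for every $A\ge1$,
\[
\P\Big[|u^\top(J_n(\theta)-J(\theta))u|>A\sqrt{\tfrac{d\log n}n}\Big]\le2n^{-cAd}.
\]
Take $A$ to be a large constant. By a union bound over $\mathcal U\times\Theta$, with probability at least $1-1/n$,
\[
\max_{\theta\in\Theta}\|J_n(\theta)-J(\theta)\|\le2A\sqrt{\tfrac{d\log n}n}.
\]
Because $\sech^2$ is $1$-Lipschitz, $J_n-J$ is Lipschitz with constant $\E_n\|Y\|^3+\E\|Y\|^3$. This constant has mean $O(d^{3/2})=O(n^{3/2})$. By Markov's inequality, it is $O(n^{5/2})$ with probability at least $1-1/n$. Passing from $\Theta$ to $B(R)$ then adds only $O(n^{-1/2})$ to the bound.
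\end{proof}

\section{Proofs in Section~\ref{sec:ddim}}\label{sec:pf-ddim}

\begin{proof}[Proof of Lemma~\ref{lem:pop}]
Parts (a) and (b) are trivial for $\theta=0$. Otherwise write $\theta=\rho u$ with $\rho=\|\theta\|$, and $\theta_*=\mu u+v$ with $v\perp u$. Then $\ip\theta{\theta_*}=\rho\mu$. Let $W\sim N(0,1)$.

\medskip
(a) The function $y\mapsto y\tanh\ip\theta y$ is even, so we may compute $f$ with $Y=\theta_*+Z$. Stein's identity gives $f(\theta)=a\theta+b\theta_*$, where
\[
a=a(\rho,\mu)=\E[\sech^2(\rho(\mu+W))],\qquad b=b(\rho,\mu)=\E[\tanh(\rho(\mu+W))].
\]
For $0\le\rho\le R$ and $|\mu|\le R$, we have $a\ge\P[|W|\le1]\sech^2(R^2+R)$ and
\[
1-a=\E[\tanh^2(\rho(\mu+W))]\ge\P[W\ge1]\tanh^2\rho.
\]
So $c\le a\le1-c\rho^2$ on this range, for some constant $c\in(0,1]$. Since $b(\rho,0)=0$ and $\partial_\mu b=\rho a$, it follows that $|b|\le\rho|\mu|\le\rho s$ and that
\begin{equation}\label{eq:b}
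c\rho\mu\le b(\rho,\mu)\le1\qquad\text{for }0\le\mu\le R.
\end{equation}
We take $c_0=c/2$.

\medskip
(b) Here $\mu\ge0$. Let $g(\rho,\mu)=\E[(\mu+W)\tanh(\rho(\mu+W))]$, which equals $\ip u{f(\theta)}$. By (a),
\[
\theta-\theta_*=(\rho-\mu)u-v,\qquad f(\theta)-\theta_*=(g(\rho,\mu)-\mu)u-(1-b)v.
\]
In view of \eqref{eq:b}, it suffices to prove that
\begin{equation}\label{eq:1d}
|g(\rho,\mu)-\mu|\le(1-c_0\rho\mu)|\rho-\mu|.
\end{equation}
In the one-dimensional model $V=X\nu+W$ we have $\E[X\mid V]=\tanh(\nu V)$, and therefore $g(\nu,\nu)=\E[XV]=\nu$. This proves \eqref{eq:1d} when $\rho=\mu$. Otherwise, following \cite{DTZ17}, we vary the true center. For $0\le\nu\le R$,
\[
\partial_\nu g(\rho,\nu)=b(\rho,\nu)+\E[\rho(\nu+W)\sech^2(\rho(\nu+W))]\ge c\rho\nu.
\]
Here we used \eqref{eq:b} and the fact that an odd function which is nonnegative on $[0,\infty)$ has nonnegative mean under $N(\nu,1)$. Integrating between $\rho$ and $\mu$ gives $g(\rho,\mu)-\rho=\lambda(\mu-\rho)$, with $\lambda\ge c\rho(\rho+\mu)/2\ge c_0\rho\mu$. Equivalently,
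\[
g(\rho,\mu)-\mu=(1-\lambda)(\rho-\mu).
\]
Finally, $1-\lambda\ge0$, because $g$ is increasing in its first argument and $g(\mu,\mu)=\mu$. This proves \eqref{eq:1d}.

\medskip
(c) We have $|\sech^2x-\sech^2y|=|\tanh^2x-\tanh^2y|\le(|x|+|y|)|x-y|$. Hence, for every unit vector $w$,
\[
|w^\top(J(\theta)-J(\theta'))w|\le\E\big[\ip wY^2\,(|\ip\theta Y|+|\ip{\theta'}Y|)\,|\ip{\theta-\theta'}Y|\big].
\]
The claim follows from H\"older's inequality, since $\E[\ip wY^4]\le r^4+6r^2+3\le3R^4$ for all unit vectors $w$.
\end{proof}

\appendix

\section{Auxiliary results}\label{app:aux}

Besides Stein's identity $\E[Z\phi(Z)]=\E[\nabla\phi(Z)]$, for smooth $\phi$ with bounded gradient, the main text uses two standard facts.

\begin{itemize}
\item \emph{Nets} \cite[Sections 4.2 and 4.4]{Ver18}. The ball $B(R)$ contains a $\delta$-net of size at most $(1+2R/\delta)^d$. The sphere $S^{d-1}$ contains a $\frac14$-net $\mathcal U$ of size at most $9^d$, and $\|M\|\le2\max_{u\in\mathcal U}|u^\top Mu|$ for every symmetric matrix $M$.
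\item \emph{Bernstein's inequality} \cite[Section 2.8]{Ver18}. If $\E[e^{|U|/M}]\le2$, then the average of $n$ iid copies of $U$ satisfies $\P[|\E_nU-\E U|>x]\le2e^{-cn\min\{x,x^2\}}$ for all $x>0$, where $c>0$ depends only on $M$.
\end{itemize}

Appendix~\ref{app:log} uses two more. Below, $\xi_1,\dots,\xi_n$ are uniform signs, independent of each other and of the sample.

\begin{itemize}
\item \emph{Symmetrization} \cite[Lemma 6.3]{LT91}. For a separable class of integrable functions $h$, we have $\E\sup_h|\E_nh(Y)-\E h(Y)|\le2\,\E\sup_h|\frac1n\sum_i\xi_ih(Y_i)|$.
\item \emph{Contraction} \cite[Theorem 4.12]{LT91}. If $\phi_1,\dots,\phi_n$ are $1$-Lipschitz and vanish at $0$, then $\E\sup_{x\in\mathcal T}|\sum_i\xi_i\phi_i(x_i)|\le2\,\E\sup_{x\in\mathcal T}|\sum_i\xi_ix_i|$ for every bounded $\mathcal T\subset\reals^n$.
\end{itemize}

\section{Removing the logarithm}\label{app:log}

The factor $\log n$ in the error bounds comes only from Lemma~\ref{lem:conc}, which can be sharpened.

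\begin{lemma}\label{lem:sharp}
There is a constant $C_*$ such that, if $d\le D\le n$, then with probability at least $1-e^{-D}$,
\[
\sup_{\theta\in B(R)}\|J_n(\theta)-J(\theta)\|\le C_*\sqrt{D/n}.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $u$. Let $V=\ip uY^2$, $V_i=\ip u{Y_i}^2$, and
\[
G_u=\sup_{\theta\in B(R)}|u^\top(J_n(\theta)-J(\theta))u|=\sup_{\theta\in B(R)}\big|(\E_n-\E)[V-V\tanh^2\ip\theta Y]\big|.
\]
Symmetrize the second term, and apply contraction conditionally on the sample, with $x_i=V_i\ip\theta{Y_i}$ and $\phi_i(x)=V_i\tanh^2(x/V_i)$. This gives
\[
\E G_u\le\E|\E_nV-\E V|+4R\,\E\Big\|\frac1n\sum_i\xi_iV_iY_i\Big\|\le\sqrt{\frac{\E[V^2]}n}+4R\sqrt{\frac{\E[V^2\|Y\|^2]}n}\lesssim\sqrt{\frac dn}.
\]

Replacing $Y_i$ by an independent copy $Y_i'$ changes $nG_u$ by at most $V_i+\ip u{Y_i'}^2$. So the increments $M_i$ of the Doob martingale of $nG_u$ satisfy $|M_i|\le V_i+\E V$. This bound is independent of the past and has a bounded exponential moment. From $e^x\le1+x+x^2e^{|x|}$ we obtain constants $c',C'>0$ such that
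\[
\E[e^{\lambda M_i}\mid Y_1,\dots,Y_{i-1}]\le e^{C'\lambda^2},\qquad0\le\lambda\le c'.
\]
Chernoff's bound with $\lambda=c'\sqrt{D/n}$ now gives $\P[G_u>\E G_u+A\sqrt{D/n}]\le e^{-4D}$ for a large constant $A$. A union bound over a $\frac14$-net of $S^{d-1}$, of size at most $9^d\le e^{3D}$, completes the proof.
\end{proof}

Apart from Lemma~\ref{lem:conc}, the proofs of Theorems~\ref{thm:main} and~\ref{thm:pointwise} use only that $d\le D\le n/C$. Substituting Lemma~\ref{lem:sharp} therefore gives the following.

\begin{theorem}
Let $D\ge d$. Theorems~\ref{thm:main} and~\ref{thm:pointwise} remain true with $d\log n$ replaced by $D$ throughout, and with success probabilities $1-e^{-D}-e^{-\sqrt D}$ and $1-e^{-D}-1/n$, respectively.
\end{theorem}

For example, let $D=d+\log^2(1/\delta)$ with $0<\delta<1/2$, and let $n\ge CD$. With probability at least $1-2\delta$, EM started at $(D/n)^{1/4}\eta_0$ has error at most $C(D/n)^{1/4}$ for all $t\ge C\sqrt n$. For fixed $\delta$, this is of the order of the minimax rate $(d/n)^{1/4}$.

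\begin{thebibliography}{99}

\bibitem{BWY17}
S.~Balakrishnan, M.~J. Wainwright, and B.~Yu.
Statistical guarantees for the EM algorithm: From population to sample-based analysis.
\emph{Ann. Statist.}, 45(1):77--120, 2017.

\bibitem{CCFM19}
Y.~Chen, Y.~Chi, J.~Fan, and C.~Ma.
Gradient descent with random initialization: Fast global convergence for nonconvex phase retrieval.
\emph{Math. Program.}, 176:5--37, 2019.

\bibitem{DTZ17}
C.~Daskalakis, C.~Tzamos, and M.~Zampetakis.
Ten steps of EM suffice for mixtures of two Gaussians.
In \emph{COLT}, 2017. arXiv:1609.00368.

\bibitem{DLR77}
A.~P. Dempster, N.~M. Laird, and D.~B. Rubin.
Maximum likelihood from incomplete data via the EM algorithm.
\emph{J. Roy. Statist. Soc. Ser. B}, 39(1):1--38, 1977.

\bibitem{DHK20}
R.~Dwivedi, N.~Ho, K.~Khamaru, M.~I. Jordan, M.~J. Wainwright, and B.~Yu.
Singularity, misspecification, and the convergence rate of EM.
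arXiv:1810.00828, 2018.

\bibitem{JGNKJ17}
C.~Jin, R.~Ge, P.~Netrapalli, S.~M. Kakade, and M.~I. Jordan.
How to escape saddle points efficiently.
In \emph{ICML}, 2017. arXiv:1703.00887.

\bibitem{JZBWJ16}
C.~Jin, Y.~Zhang, S.~Balakrishnan, M.~J. Wainwright, and M.~I. Jordan.
Local maxima in the likelihood of Gaussian mixture models: Structural results and algorithmic consequences.
In \emph{NIPS}, 2016. arXiv:1609.00978.

\bibitem{KB16}
J.~M. Klusowski and W.~D. Brinda.
Statistical guarantees for estimating the centers of a two-component Gaussian mixture by EM.
arXiv:1608.02280, 2016.

\bibitem{KJWSM26}
F.~Kova\v{c}evi\'c, H.~C. Ji, D.~Wu, M.~Soltanolkotabi, and M.~Mondelli.
Full-batch gradient descent outperforms one-pass SGD: Sample complexity separation in single-index learning.
arXiv:2602.02431, 2026.

\bibitem{LT91}
M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}. Springer, 1991.

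\bibitem{MBM18}
S.~Mei, Y.~Bai, and A.~Montanari.
The landscape of empirical risk for nonconvex losses.
\emph{Ann. Statist.}, 46(6A):2747--2774, 2018.

\bibitem{NP20}
S.~G. Nagarajan and I.~Panageas.
On the analysis of EM for truncated mixtures of two Gaussians.
arXiv:1902.06958, 2019.

\bibitem{Ver18}
R.~Vershynin.
\emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{WB22}
N.~Weinberger and G.~Bresler.
The EM algorithm is adaptively-optimal for unbalanced symmetric Gaussian mixtures.
arXiv:2103.15653, 2021.

\bibitem{WZ19}
Y.~Wu and H.~H. Zhou.
Randomly initialized EM algorithm for two-component Gaussian mixture achieves near optimality in $O(\sqrt n)$ iterations.
arXiv:1908.10935, August 2019.

\bibitem{WZ21}
Y.~Wu and H.~H. Zhou.
Journal version of \cite{WZ19}.
\emph{Math. Stat. Learn.}, 4:143--220, 2021.

\bibitem{XHM16}
J.~Xu, D.~Hsu, and A.~Maleki.
Global analysis of expectation maximization for mixtures of two Gaussians.
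In \emph{NIPS}, 2016. arXiv:1608.07630.

\end{thebibliography}

\end{document}
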